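\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathrm{SP}}

\begin{document}
\title[Homotopy groups of continua]{The quasitopological homotopy groups of path connected continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55Q05, 54G20; Secondary 54B15, 54H11}

\begin{abstract}
For each $Q\geq 1$ we characterize the groups with a topology that occur as $\pi_Q(X,p)$, with the quotient topology, for a path connected metric compactum $X$. If $Q\geq 2$, all of them occur for Peano continua. In particular $\pi_Q(X,p)$ can be infinite cyclic and Hausdorff with discontinuous multiplication. Multiplication is continuous if $\pi_Q(X,p)$ is compact, and also in every compactly generated fundamental group of a Peano continuum. We also construct a Peano continuum whose fundamental group is $T_1$ but not Hausdorff.
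\end{abstract}

\maketitle

\section{Introduction}

Let $M_Q(X,p)$ be the space of based maps $S^Q\to X$ with the compact open topology, and give $\pi_Q(X,p)$ the quotient topology from $\Pi_Q:M_Q(X,p)\to\pi_Q(X,p)$. Translations and inversion are continuous, so $\pi_Q(X,p)$ is a quasitopological group. Multiplication need not be continuous. For $Q=1$ this was shown by Brazas \cite{Br1} and, for the Hawaiian earring, by Fabel \cite{FabHE}. For every $Q\geq1$, Fabel \cite{Fab} found a path connected metric compactum for which $\pi_Q$ is compactly generated and has discontinuous multiplication. His space is not locally connected, and his group has infinite rank.

Can the space be locally connected? Can the group be finitely generated, or compact? More generally, which groups occur? Brazas and Fabel \cite{BF} also asked whether a $T_1$ fundamental group of a compact metric space must be normal, and whether that of a Peano continuum must be Hausdorff; see also \cite{BB}. We answer these questions.

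Several realization results are known. Virk \cite{Virk} realized every countable group, as an abstract group, as $\pi_1$ of a path connected $2$-dimensional continuum. Brazas \cite{Br2} realized every topological group, using a modified topology on $\pi_1$ and spaces that need not be compact or metrizable. Banakh and Brazas \cite{BB} realized the free topological groups on metric compacta by compact metric spaces.

Call a group $G$ with a topology \textbf{admissible} if it satisfies:
\begin{itemize}
\item[(A1)] If $g_n\to g$ and $h_n\to h$, then $g_nh_n^{-1}\to gh^{-1}$.
\item[(A2)] There are a Polish space $P$ and a quotient map $q:P\to G$ such that $\{(x,y,z):q(x)q(y)=q(z)\}$ is analytic in $P^3$.
\end{itemize}
If $G$ is $T_1$, then (A1) makes this set closed. So a $T_1$ group is admissible exactly when it is a quotient of a Polish space and its operations are sequentially continuous.

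\begin{theorem}\label{main}
Let $Q\geq1$ and let $G$ be a group with a topology, abelian if $Q\geq2$. The following are equivalent.
\begin{enumerate}
\item $G\cong\pi_Q(X,p)$ for some Polish space $X$.
\item $G$ is admissible.
\item $G\cong\pi_Q(X,p)$ for some finite dimensional, path connected, compact metric space $X$.
\end{enumerate}
In (3) one can take $\dim X\leq2$ if $Q=1$, and one can take $X$ to be a Peano continuum if $Q\geq2$.
\end{theorem}

For example, every abelian Polish group, including the discrete group of rationals, is $\pi_2$ of a Peano continuum. By contrast, a countable fundamental group of a Peano continuum is finitely generated \cite{Sh}. Theorem \ref{main} gives the following strengthening of \cite{Fab}.

\begin{theorem}\label{cyclic}
For each $Q\geq1$ there is a path connected metric compactum $X$, locally connected if $Q\geq2$, such that $\pi_Q(X,p)$ is infinite cyclic and has discontinuous multiplication. The group can be chosen (a) Hausdorff but not regular, or (b) $T_1$ but not Hausdorff.
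\end{theorem}

The next theorem shows that the group cannot be made compact. Together with Theorem \ref{cyclic}, it also shows that the theorem of \cite{Fab} holds for Peano continua if and only if $Q\geq2$. No separation axiom is assumed.

\begin{theorem}\label{sharp}
The group $\pi_Q(X,p)$ is a topological group if (a) $X$ is Polish and $\pi_Q(X,p)$ is compact, or (b) $Q=1$, $X$ is a Peano continuum and $\pi_1(X,p)$ is compactly generated.
\end{theorem}

We do not characterize the fundamental groups of Peano continua, but we settle the separation question for them.

\begin{theorem}\label{peano}
There is a Peano continuum whose fundamental group is $T_1$ but not Hausdorff.
\end{theorem}

\subsection{Definitions}

A space is \textbf{Polish} if it is separable and completely metrizable. A subset of a Polish space is \textbf{analytic} if it is a continuous image of a Polish space. A \textbf{Peano continuum} is a compact, connected, locally connected metric space. A group is \textbf{compactly generated} if it is generated by a compact subset. In Theorem \ref{main}, $\cong$ denotes an isomorphism that is also a homeomorphism. A family of sets is \textbf{null} if for each $\varepsilon>0$ only finitely many members have diameter above $\varepsilon$. Homology is singular with integer coefficients, $\Sigma$ is unreduced suspension, and $\overline\N=\{1,2,\dots,\infty\}$.

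A \textbf{convergent family} consists of maps $f_n$, $n\leq\infty$, with $f_n\to f_\infty$ uniformly. To prove that a function on a metric space is continuous, it suffices to treat some subsequence of each convergent sequence. We therefore pass to subsequences freely, always keeping the term $n=\infty$.

\subsection{Basic properties of $\pi_Q(X,p)$}

An admissible group is a sequential space, so it is quasitopological by (A1). In a quasitopological group $G$, closures of subgroups are subgroups. The closure $\overline e$ of the identity is normal, $G/\overline e$ is $T_1$, and the open sets of $G$ are the preimages of those of $G/\overline e$ \cite[\S3.1]{BF}. Thus (A1) and continuity of multiplication can be tested in $G/\overline e$. The first part of the next lemma refines \cite[Lemma 2]{Fab}.

\begin{lemma}\label{lift}
Let $q:P\to G$ be a quotient map from a Polish space to a group with a $T_1$ topology, and suppose $(x,y)\mapsto q(x)q(y)^{-1}$ is continuous. If $g_n\to g$, then some subsequence is the image of a sequence $x_k\to x$ with $q(x)=g$. Moreover $G$ is admissible, limits of sequences are unique, compact sets are sequentially compact, and sequentially compact sets are closed.
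\end{lemma}

\begin{proof}
We may assume that the $g_n$ are distinct and different from $g$. Then $\{g_n\}$ is not closed, so neither is its preimage. Fibers of $q$ are closed, so there is a sequence $x_k\to x$ with $q(x_k)=g_{n_k}$ and $n_1<n_2<\cdots$.

We claim that $F=\{g_{n_k}\}\cup\{q(x)\}$ is closed. Let $y_j\to y$ with $q(y_j)\in F$. If a value of $q(y_j)$ occurs infinitely often, then $q(y)$ is that value. Otherwise we may assume $q(y_j)=q(x_{k_j})$ with $k_j\to\infty$. Then $q(y)q(x)^{-1}$ is a limit of the constant sequence $e$, so $q(y)=q(x)$. This proves the claim. Hence $g\in F$, and $g=q(x)$.

Lifting two sequences along a common subsequence gives (A1), and (A1) with $T_1$ gives uniqueness of limits. Since $G$ is sequential, sequentially compact sets are closed.

Finally, suppose a compact set $S$ contains a sequence of distinct points with no subsequence converging in $S$. We may assume that it converges to some $g\notin S$ or has no convergent subsequence. Every set of its terms, with $g$ added in the first case, is sequentially closed and hence closed. So $S$ has an infinite closed discrete subset, which is impossible.
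\end{proof}

\begin{lemma}\label{nec}
If $X$ is Polish then $\pi_Q(X,p)$ is admissible.
\end{lemma}

\begin{proof}
The space $M_Q(X,p)$ is Polish, and concatenation and reversal are continuous on it. Lemma \ref{lift} applies to $\pi_Q(X,p)/\overline e$ and gives (A1). For $q=\Pi_Q$, the set in (A2) is a projection of the Polish space of all $(x,y,z,H)$, where $H$ is a based homotopy from the concatenation $xy$ to $z$.
\end{proof}

\section{Main result}

Fix an admissible group $G$. Every nonempty Polish space is a continuous open image of $\N^\N$ \cite[7.14]{Ke}, so we may take $P=\N^\N$. Put $\overline P=\overline\N^{\,\N}$.

The plan is to use one loop for each point of $P$ and one disk for each relation. Compactifying the parameter spaces creates unwanted loops and disks, which we break with sine curves. For related uses of sine curves see Becker \cite{Be} and Virk \cite{Virk}. This settles $Q=1$. For $Q\geq2$ we suspend, attach short arcs to gain local connectivity, and show that the arcs change neither $H_2$ nor its topology. A homotopical symmetric product then turns homology into homotopy.

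\subsection{Realizing $G$ as a fundamental group}

Let $B$ be a zero dimensional metric compactum and $B_0\subset B$ a $G_\delta$ set. Call the points of $B_0$ \emph{good} and the others \emph{bad}. Choose continuous $u_k:B\to[0,1]$ such that $x$ is good if and only if $u_k(x)>0$ for all $k$. Put $h(x,t)=0$ for $t\leq0$ and
\[
h(x,t)=\sin(\pi/t)\sum_{k\geq1}2^{-k}\frac{t}{t+u_k(x)}\qquad(t>0).
\]
Define the compact set
\[
J(B,B_0)=\{(x,t,s)\in B\times[-1,1]^2: t=0\text{ or }s=h(x,t)\}.
\]
Its \emph{ends} are the subsets $t=\pm1$. The sum tends to $0$ as $(x,t)\to(x_0,0)$ with $x_0$ good, and it is at least $2^{-k}$ if $u_k(x)=0$. Hence:
\begin{itemize}
\item[(J1)] $J(B,B_0)$ is one dimensional and contains no simple closed curve. Its path components are the fibers over good points, and the parts $t\leq0$ and $t>0$ of the fibers over bad points. They are contractible, also after the ends are removed.
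\item[(J2)] The path $\gamma_x(t)=(x,t,h(x,t))$ depends continuously on $x\in B_0$. The part over $B_0$ deformation retracts fiberwise onto either of its ends.
\end{itemize}

Let $J=J(\overline P,P)$, with fibers $J_x$. Let $T$ be $J$ with both ends collapsed to a single point $p$. Each $\gamma_x$, $x\in P$, is now a loop in $T$.

By (A2) there is a continuous map $r\mapsto(x(r),y(r),z(r))$ from $R=\N^\N$ onto the set of triples with $q(x)q(y)=q(z)$. Identify $R$ with the graph of this map, and let $\overline R$ be its closure in $\overline P^{\,4}$. Then $R$ is a dense $G_\delta$ in $\overline R$, and $x,y,z$ extend to $\overline R$.

For $r\in\overline R$, glue copies of $J_{x(r)},J_{y(r)},J_{z(r)}$ at their ends to form a triangle $C_r$, in which the first two run in succession parallel to the third. The $C_r$ are the fibers of a compactum $C\to\overline R$, glued from three pullbacks of $J$. There is a natural map $\kappa:C\to T$.

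Let $J'=J(\overline R,R)$, with coordinate $t'$. Form the fiber product $C\times_{\overline R}J'$, attach its end $t'=-1$ to $T$ by $\kappa$, and at $t'=1$ collapse each $C_r$ to a point $o_r$. The result is a metric compactum $X_0$ of dimension at most $2$. Let $D_r$ be the part of $X_0\setminus T$ over $r$, and let $O_r\subset D_r$ be the open cone $t'>0$.

\begin{lemma}\label{X0}
There is a group isomorphism $\phi:\pi_1(X_0,p)\to G$ with $\phi[\gamma_x]=q(x)$, and it is a homeomorphism. The other path components of $X_0$ are the cones $O_r$ with $r$ bad. If $G$ is abelian, then $\phi$ identifies $H_1(X_0)$ with $G$, and the class of a free loop depends continuously on the loop.
\end{lemma}

\begin{proof}
We use van Kampen's theorem for fundamental groupoids. Cover $T$ by the contractible open set $\{t\neq0\}$ and by $T\setminus\{p\}$. By (J1), $\pi_1(T,p)$ is free on the $\gamma_x$, $x\in P$.

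Cover $X_0$ by $X_0\setminus T$ and by $T'=T\cup\{t'<0\}$, which deformation retracts onto $T$. If $r$ is good, then $D_r$ is contractible and meets $T'$ in a homotopy circle representing $\gamma_{x(r)}\gamma_{y(r)}\gamma_{z(r)}^{-1}$. If $r$ is bad, then $O_r$ is a path component of $X_0$, and the inclusion $D_r\cap T'\to D_r\setminus O_r$ is a homotopy equivalence. Thus
\[
\pi_1(X_0,p)=\langle\gamma_x\ (x\in P)\mid\gamma_x\gamma_y=\gamma_z\text{ whenever }q(x)q(y)=q(z)\rangle .
\]
The relations give $\gamma_y=1$ if $q(y)=e$, and then $\gamma_x=\gamma_z$ if $q(x)=q(z)$. So this is a presentation of $G$. The map $\phi^{-1}$ is continuous because $\phi^{-1}q(x)=\Pi_1(\gamma_x)$.

To prove that $\phi$ is continuous, first take a convergent family of loops $\alpha_n$ in $T$. Subdivide $\alpha_\infty$ into paths that each lie in one of the two open sets, with division points in both. The same subdivision works for large $n$. Join the division points radially to $p$. A subpath contributes nothing unless it lies in $T\setminus\{p\}$ and has endpoints on opposite sides of $t=0$. In that case it contributes $\gamma_{x_n}^{\pm1}$ with a fixed sign, where $x_n\to x_\infty$, and all $x_n$, $n\leq\infty$, are good by (J1). Now (A1) gives $\phi[\alpha_n]\to\phi[\alpha_\infty]$.

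Next take a convergent family in $X_0$ such that $\alpha_\infty$ meets $T$, and subdivide it using the second cover. It suffices to homotope each family of subpaths $\beta_n$ in $D_{r_n}$, rel endpoints, to a convergent family in $T'$. If $\beta_\infty$ misses $o_{r_\infty}$, then $\beta_n$ misses $o_{r_n}$ for large $n$. We keep the $C$ coordinate and replace the $J'$ coordinate by a linear path in $-1<t'<0$. Otherwise $t'$ becomes positive along $\beta_n$ for all large $n\leq\infty$, so these $r_n$ are good and $D_{r_n}$ is simply connected. By (J2), the endpoints can be joined by a convergent family of paths in $C_{r_n}\times(-1,0)$, and we use these paths.

This treats all based loops. It remains to treat free loops when $G$ is abelian and $\alpha_\infty$ misses $T$. Then $\alpha_n$ also misses $T$ for large $n$. The class of a loop in $D_r$ is trivial unless $x(r),y(r),z(r)$ are good, and then it is a power of $q(x(r))q(y(r))q(z(r))^{-1}$. This element lies in $\overline e$, by (A1) and the density of $R$. So all the classes lie in the indiscrete set $\overline e$, and they converge as required.
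\end{proof}

\begin{lemma}\label{one}
There is a path connected metric compactum $X$ with $\dim X\leq2$ and $\pi_1(X,p)\cong G$.
\end{lemma}

\begin{proof}
Let $u_k$ be the functions defining $J'$. Call $(r,k)\in\overline R\times\overline\N$ good if $k$ is finite and is the least index with $u_k(r)=0$. These points form a $G_\delta$ set. Let $J''$ be the associated compactum, with coordinate $t''$. Attach $J''$ to $X_0$, sending the two ends of the fiber over $(r,k)$ to $p$ and $o_r$. Call the result $X$.

Exactly one good fiber ends at $o_r$ if $r$ is bad, and none does if $r$ is good. So $X$ is path connected. Cover it by $\{|t''|<1\}$ and by $X_0'=X_0\cup\{t''\neq0\}$, which deformation retracts onto $X_0$. Van Kampen's theorem shows that $\pi_1(X_0,p)\to\pi_1(X,p)$ is a continuous bijection.

Subdivide a convergent family of based loops using this cover. A subpath in $J''$ with both endpoints on the same side of $t''=0$ can be replaced by one that is linear in $t''$. The other subpaths in $J''$ come in consecutive pairs, at positions independent of $n$: the loop crosses a good fiber, travels in a contractible path component of $X_0'$, and returns along the same fiber. Each such excursion is homotopic rel endpoints to a linear path near $p$. We obtain a homotopic convergent family in $X_0'$, so the inverse bijection is continuous.
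\end{proof}

\subsection{Realizing $G$ as the homology of a Peano continuum}

From now on in this section $G$ is abelian. Say that a based metric compactum $V$ \textbf{carries $G$ in degree $k$} if there is a group isomorphism $\phi:H_k(V)\to G$ such that:
\begin{itemize}
\item[(H1)] For each finite complex $K$ and $z\in H_k(K)$, the element $\phi(f_*z)$ depends continuously on $f:K\to V$.
\item[(H2)] There is a continuous $s:P\to M_k(V,p)$ with $\phi(s(x)_*[S^k])=q(x)$.
\end{itemize}
By Lemma \ref{X0} and (A1), $X_0$ carries $G$ in degree $1$.

\begin{lemma}\label{susp}
If $V$ carries $G$ in degree $k\geq1$, then $\Sigma V$ carries $G$ in degree $k+1$. Moreover there is $\delta_0>0$ with the following property. Let $w$ be a simplicial $(k+1)$-cycle in a finite complex $K$. Suppose the maps $f_n:K\to\Sigma V$, $n\leq\infty$, send simplices to sets of diameter less than $\delta_0$, and converge uniformly on the $k$-skeleton. Then $\phi(f_{n*}w)\to\phi(f_{\infty*}w)$.
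\end{lemma}

\begin{proof}
Define $\phi$ by the Mayer--Vietoris isomorphism. Suspending $s$ gives (H2). Choose $\delta_0$ so that the height $\Sigma V\to[-1,1]$ varies by less than $1/4$ on sets of diameter less than $\delta_0$. Let $w^+$ be the part of $w$ on simplices that have a vertex of nonnegative height under $f_\infty$. For large $n\leq\infty$, the chain $f_nw^+$ lies above height $-1/2$ and $f_n(w-w^+)$ lies below height $1/2$. So $f_{n*}w$ corresponds to the projection of $f_n(\partial w^+)$ to $V$. Now apply (H1) for $V$ to the support of $\partial w^+$. Property (H1) for $\Sigma V$ follows by subdividing $K$.
\end{proof}

Say that a metric compactum has property \textbf{(L)} if each point has arbitrarily small neighborhoods whose path components are weakly contractible. Suspension preserves (L).

The space $X_0$ has (L). Indeed, small open subsets of $T$, $C$ and $J'$ contain no simple closed curve, so their Peano subcontinua are dendrites and are contractible. Each point of $T$ has small neighborhoods in $X_0$ that deformation retract onto such subsets of $T$. Each $o_r$ has small neighborhoods that deformation retract onto zero dimensional sets. Every other point has small neighborhoods that are fiber products of such subsets of $C$ and $J'$.

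Let $Y$ be a metric compactum with (L) and $\dim Y\leq3$. Let $Y'$ be the set $Y$ with the metric
\[
d'(a,b)=\min\{1,\ \inf\{\operatorname{diam}\alpha:\alpha\text{ is a path from }a\text{ to }b\}\}.
\]
Maps from locally path connected spaces into $Y$ are continuous into $Y'$. By (L) and compactness, $Y'$ is uniformly locally $k$-connected for every $k\geq0$. The Kuratowski--Dugundji extension theorem, in its uniform form (extend skeleton by skeleton), gives the following.
\begin{itemize}
\item[(E)] A map from a Peano continuum $E\subset\R^7$ into $Y$ extends over a neighborhood of $E$. For each $\varepsilon>0$ there is $\delta>0$, independent of $E$, such that a map with image of diameter less than $\delta$ extends over $\R^7$ with image of diameter less than $\varepsilon$.
\end{itemize}

Choose finite $2^{-n}$-nets $F_n\subset Y$. Join all pairs of points of $F_1$ by new arcs. Join each point of $F_{n+1}$ to every other point of $F_n$ within distance $2^{1-n}$ by a new arc of diameter $O(2^{-n})$. To metrize the result $Z$, embed $Y$ isometrically in a Banach space and bend each arc into its own new coordinate direction.

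Every point of $Y$ is joined to $F_n$ by a path in $Z$ of diameter $O(2^{-n})$. So the continuum $Z$ is a finite union of arbitrarily small connected sets, and hence is a Peano continuum. Also $\dim Z\leq3$ and $\dim(Z\setminus Y)\leq1$.

We recall some cyclic element theory \cite[Ch.~IV]{Wh}. By a \emph{cyclic element} of a Peano continuum $A$ we mean a maximal nondegenerate connected subset that has no cut point of its own. The cyclic elements form a null family of Peano continua. Each is a union of simple closed curves, and any two share at most one point. Two distinct points lie in a common cyclic element if and only if no point separates them. For each cyclic element $E$ there is a retraction $A\to E$ that is locally constant off $E$ and constant on every other cyclic element. We also use Borsuk's theorem that a Peano continuum is an absolute retract (AR) if all its cyclic elements are ARs \cite{Bo}, \cite[\S53]{Ku}.

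\begin{lemma}\label{factor}
We have $H_j(Z,Y)=0$ for $j\geq2$, and all sufficiently small singular $2$-spheres in $Z$ are null homologous.

Moreover, let $K$ be a connected finite complex, and let $K\xrightarrow{m}A\xrightarrow{l}Z$ be the monotone-light factorization of a map $f$. Then there are an ANR $W\supset A$, an extension $l:W\to Z$, and closed connected sets $N_i\subset W$, called \emph{pieces}, such that:
\begin{itemize}
\item[(a)] $l(N_i)\subset Y$, and the groups $H_2(N_i)$ generate $H_2(W)$.
\item[(b)] There is a regular covering $\widetilde W\to W$ that is trivial over each piece. Each lifted piece $N$ has a retraction $p_N:\widetilde W\to N$ that is locally constant off $N$ and constant on every other lifted piece. The lifted pieces meeting a given compact set form a null family.
\end{itemize}
One can choose $W$ so that a prescribed map from $A$ to a polyhedron extends over $W$.
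\end{lemma}

\begin{proof}
\emph{Cutting.} The space $A$ is a Peano continuum. Since $l$ is light, $\dim A\leq3$ and the open set $\Omega=l^{-1}(Z\setminus Y)$ has dimension at most $1$. Since $m$ is monotone, $\check H^1(A)$ embeds in $H^1(K)$, so it has finite rank $b$.

The set $\Omega$ contains at most $b$ disjoint simple closed curves. Indeed, a map from finitely many such curves to $S^1$ extends by a constant over $A\setminus\Omega$, and then over $A$ because $\dim\Omega\leq1$. So all but finitely many points $a\in\Omega$ have a connected open neighborhood $U$ containing no simple closed curve.

Suppose a simple closed curve $S$ meets $\Omega$, and choose such a point $a$ on $S$. The two sides of $a$ in $S$ lie in different components of $U\setminus\{a\}$. Split $a$ into two points $a^\pm$, one attached to one of these components and the other to all remaining components. The new space is a Peano continuum, since $S$ joins $a^+$ to $a^-$, and the rank of $\check H^1$ drops by one.

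After at most $b$ cuts, made at distinct points, we reach a Peano continuum $\widehat A$ in which no simple closed curve meets the preimage of $\Omega$. Hence $l$ maps every cyclic element $E_i$ of $\widehat A$ into $Y$.

\emph{Filling.} Embed $\widehat A$ in $\R^7$. Let $e_i$ be the standard basis of $\ell^2$, and put
\[
E_i^+=\{(v,\operatorname{dist}(v,E_i)e_i):v\in\operatorname{conv}E_i\},\qquad A^+=\widehat A\cup\bigcup_iE_i^+\subset\R^7\times\ell^2 .
\]
The $E_i^+$ form a null family of cells of dimension at least $2$, and the sets $E_i^+\setminus E_i$ are disjoint and open in $A^+$. So $A^+$ is a Peano continuum.

The retraction onto $E_i$ extends to a retraction $p_i:A^+\to E_i^+$ that is constant on each other cell and locally constant off $E_i^+$. A point $v\notin E_i^+$ is separated by $p_i(v)$ from the rest of $E_i^+$, so $E_i^+$ is a cyclic element of $A^+$. Any further cyclic element would miss the open sets $E_i^+\setminus E_i$, and so would lie in $\widehat A$ and hence in some $E_i$. Thus there are no others, and $A^+$ is an AR.

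By (E), for all but finitely many $i$ the map $l|E_i$ extends to a map $N_i=E_i^+\to Y$, and the images can be made a null family. Call the remaining indices \emph{exceptional}. For these, $l|E_i$ extends to a map $N_i\to Y$ on a connected open neighborhood $N_i$ of $E_i$ in $E_i^+$. Then $\widehat W=\widehat A\cup\bigcup N_i$ is open in $A^+$, and $l$ is continuous on it. Identifying each pair $a^\pm$ again gives the ANR $W$.

By allowing more exceptional indices and shrinking their $N_i$, we can put $\widehat W$ inside any neighborhood of $\widehat A$. This proves the last assertion.

For (b), let $\widetilde W$ be the tree of copies of $\widehat W$ in which each point $a^+$ is glued to the corresponding $a^-$ of an adjacent copy. Extend each $p_i$ to be constant on every other copy.

\emph{Homology.} Passing from $\widehat W$ to $W$ amounts, up to homotopy, to attaching finitely many arcs. Since $A^+$ and the $E_i^+$ are contractible, excision gives
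\[
H_2(W)=H_2(\widehat W)\cong H_3(A^+,\widehat W)\cong\bigoplus H_3(E_i^+,N_i)\cong\bigoplus H_2(N_i),
\]
with sums over the exceptional indices. This proves (a). If $f(K)$ is small enough, no exceptional index is needed, so $f_*=0$ on $H_2$. This proves the assertion about spheres.

Finally let $L\subset K$ be a subcomplex with $f(L)\subset Y$. Then $m(L)$ misses $\Omega$, so we regard it as a subset of $\widehat A$. Let $M$ be the union of $m(L)$, the exceptional cells, and all cells $E_i^+$ that meet $m(L)$. It is a finite disjoint union of Peano continua. Any cell not used meets $M$ in a countable set, so the cyclic elements of these continua are the cells used. By Borsuk's theorem these continua are ARs. Excision now gives, for $j\geq2$,
\[
H_j(W,M\cap\widehat W)=H_j(\widehat W,M\cap\widehat W)\cong H_j(A^+,M)=0 .
\]
The map $f:(K,L)\to(Z,Y)$ factors through the first pair. The group $H_j(Z,Y)$ is generated by images of such maps, so it vanishes.
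\end{proof}

The chain map in the next proof is modeled on the projection construction for graphs of groups in \cite{BBF}.

\begin{lemma}\label{carry}
If $Y=\Sigma X_0$, then $Z$ carries $G$ in degree $2$.
\end{lemma}

\begin{proof}
By Lemmas \ref{susp} and \ref{factor}, $H_2(Z)=H_2(Y)$ is identified with $G$, and (H2) holds. For (H1), let $f_n:K\to Z$ be a convergent family, with $K$ connected, and let $z\in H_2(K)$. We will represent the classes $f_{n*}z$ by cycles in $Y$ to which Lemma \ref{susp} applies.

\emph{Step 1: comparison with the limit.} Let $f_n=l_nm_n$ be the monotone-light factorizations, with middle spaces $A_n$. Write $m=m_\infty$ and embed $A_\infty$ in $\R^7$. Since $l_\infty$ factors through an ANR, it extends to a map $l:U\to Z$ on a compact polyhedral neighborhood $U$ of $A_\infty$.

We have $\sup_a\operatorname{diam}m(m_n^{-1}(a))\to0$. Otherwise some sequence of these fibers would converge to a continuum on which $f_\infty$ is constant and $m$ is not. So partitions of unity give maps $c_n:A_n\to U$, for large $n$, with $c_nm_n\to m$ uniformly. Apply Lemma \ref{factor} to $f_n$ and $c_n$. We obtain maps
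\[
g_n=(l_n,c_n):W_n\to Z\times U
\]
that send every piece into $Y\times U$.

\emph{Step 2: constants.} Use maximum metrics on products. The space $V=Y'\times U$ is uniformly locally $k$-connected for all $k$. Choose $\varepsilon<\delta_0$, with $\delta_0$ from Lemma \ref{susp}, so that:
\begin{itemize}
\item[(i)] Two maps of a $2$-complex into $V$ are homotopic if they agree on vertices and send simplices to sets of diameter less than $\varepsilon$.
\item[(ii)] Maps into $U$ at distance less than $3\varepsilon$ are homotopic.
\item[(iii)] A singular $2$-sphere in $Z$ is null homologous if it lies in $S\cup l(S')$, where $S\subset Y$ and $S'\subset U$ have diameter less than $\varepsilon$.
\end{itemize}
Let $\mathcal R$ be the $3$-dimensional simplicial complex whose simplices are the sets of at most four points of $V$ with diameter less than $\delta$. Choose $\delta<\varepsilon$ so small that there is a map $\beta:\mathcal R\to V$ that fixes the vertices and sends simplices to sets of diameter less than $\varepsilon$. Require also that loops in $V$ of diameter at most $3\delta$ bound disks of diameter less than $\varepsilon$.

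\emph{Step 3: projecting to the pieces.} Fix $n<\infty$, and write $g_n$ also for its composite with $\widetilde W_n\to W_n$. The retractions $p_N$ have two properties.
\begin{itemize}
\item[(P1)] If $S$ is path connected, then $p_N(S)$ is a point or a subset of $S$.
\item[(P2)] Given three points, at most one $p_N$ takes three distinct values on them.
\end{itemize}
For (P1), follow a path in $S$ until it first meets $N$. For (P2), let $N'\neq N$ and suppose $p_N(v)\neq p_N(N')$. A path from $v$ to $N$, stopped on reaching $N$, misses $N'$. Hence $p_{N'}(v)=p_{N'}(N)$. If $p_N$ takes three distinct values, this applies to two of the three points.

Compute $H_2(W_n)$ with singular simplices $\sigma$ such that $g_n\sigma$ has image of diameter less than $\delta$. Choose a lift $\widetilde\sigma$, and put $\sigma_N=g_np_N\widetilde\sigma$. By (P1) this is a singular simplex in $V$ of diameter less than $\delta$. For a $k$-simplex $\sigma$, $1\leq k\leq3$, define
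\[
\rho_n(\sigma)=\sum_N[\sigma_N(v_0),\dots,\sigma_N(v_k)]
\]
in the oriented chains of $\mathcal R$, where a simplex with a repeated vertex is zero. This is independent of the lift.

By (P2) the sum is finite for $k=3$ and has at most one nonzero term for $k=2$. For $k=1$ it may be infinite, but each edge occurs only finitely often, by the nullity in Lemma \ref{factor}(b). The identity $\partial\rho_n=\rho_n\partial$ holds term by term for $k=2,3$. So $\rho_n$ induces a homomorphism $H_2(W_n)\to H_2(\mathcal R)$. We claim that
\begin{equation}\label{rho}
\beta_*\rho_{n*}=g_{n*}:H_2(W_n)\to H_2(Z\times U).
\end{equation}
For a simplex in one piece, $\rho_n$ simply records the $g_n$-images of the vertices. So \eqref{rho} holds on the homology of each piece by (i), and in general by Lemma \ref{factor}(a).

\emph{Step 4: passing to the limit.} The maps $g_nm_n$ converge uniformly to $(f_\infty,m)$. Triangulate $K$ so that all of them send simplices to sets of diameter less than $\delta$, and represent $z$ by a simplicial cycle. Each triangle of $K$ contributes at most one triangle to $\rho_n(m_nz)$. After passing to a subsequence, these triangles span copies in $\mathcal R$ of one finite complex $K'$, and the cycles $\rho_n(m_nz)$ correspond to one cycle $w$ in $K'$.

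Map each edge of $K'$ into $Y\times U$ by the corresponding edge of some $\sigma_N$ that produced it. By (P1), applied to subintervals, the resulting maps $h_n$ of the $1$-skeleton are equicontinuous and have images in $g_nm_n(K)$. By the Arzel\`a--Ascoli theorem we may assume that they converge uniformly to a map $h_\infty$, with image in $(Y\times U)\cap(f_\infty,m)(K)$.

Extend each $h_n$, $n\leq\infty$, to a map $(a_n,b_n):K'\to V$ that sends simplices to sets of diameter less than $\varepsilon$. For large finite $n$, (i), (ii) and \eqref{rho} give
\[
a_{n*}w=f_{n*}z,\qquad b_{\infty*}w=b_{n*}w=(c_nm_n)_*z=m_*z .
\]
On the $1$-skeleton $a_\infty=lb_\infty$, because $f_\infty=lm$. So (iii) gives $a_{\infty*}w=l_*b_{\infty*}w=f_{\infty*}z$. Lemma \ref{susp}, applied to the maps $a_n$, now gives $\phi(f_{n*}z)\to\phi(f_{\infty*}z)$.
\end{proof}

\subsection{From homology to homotopy}

For a connected based CW complex $K$, the symmetric product satisfies
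\begin{equation}\label{DT}
\pi_Q(\SP^{Q+1}K)\cong H_Q(K),
\end{equation}
naturally, and $K\to\SP^{Q+1}K$ induces the Hurewicz map \cite{DT,DP}.

We recall why the Dold--Thom theorem for $\SP^\infty K$ gives this range. If $K$ has one vertex, then $\SP^jK$ is obtained from $\SP^{j-1}K$ by attaching cones on joins of spaces $S^{di-1}/\mathfrak S_i$. Here $d$ is the dimension of a cell, $i$ is its multiplicity, and the multiplicities add up to $j$. Each such space is $(i-2)$-connected. For $i=1$ this is clear, and for $d=1<i$ the space is a ball. For $d,i\geq2$ it is simply connected, and its suspension $\SP^iS^d/\SP^{i-1}S^d$ is $(2i+d-3)$-connected \cite[Theorem 5.1]{Ka}. Hence the pair $(\SP^jK,\SP^{j-1}K)$ is $(j-1)$-connected.

\begin{lemma}\label{sym}
If a finite dimensional Peano continuum $V$ carries $G$ in degree $Q\geq2$, then $G\cong\pi_Q(X,p)$ for a finite dimensional Peano continuum $X$.
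\end{lemma}

\begin{proof}
Consider the finite category whose objects are the tuples $a=(a_1,\dots,a_k)$ of positive integers with sum $Q+1$. A morphism $a\to b$ is a map $\theta$ of index sets with $b_j=\sum_{\theta(i)=j}a_i$. For a based space $V$ put $V^a=V^k$. Each $\theta$ is onto, so it induces a diagonal embedding $V^b\to V^a$.

Let $L(V)$ be the homotopy colimit of this diagram, truncated at simplicial degree $Q+1$. Explicitly, take one copy of $\Delta^j\times V^{a^j}$ for each chain $a^0\to\dots\to a^j$ with $j\leq Q+1$, and make the usual face identifications. Include $V$ in $L(V)$ by $v\mapsto(v,p)\in V^{(1,Q)}$. The maps $v\mapsto\sum a_iv_i$ combine to give $L(V)\to\SP^{Q+1}V$.

If $V$ is a set, the untruncated homotopy colimit is the classifying space of the category of pairs $(a,v)$ with $v\in V^a$. The part of this category over a point of $\SP^{Q+1}V$ has a terminal object, in which the $v_i$ are distinct. So the untruncated map is a weak equivalence for sets. Applying this in each degree, it is also one for realizations of simplicial sets. Truncation does not change $\pi_Q$.

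The functor $L$ is a finite iterated homotopy pushout of products, so it preserves weak equivalences. Applying this to $|\mathrm{Sing}\,V|\to V$ and using \eqref{DT}, we get a natural group isomorphism
\[
\Theta:\pi_Q(L(V),p)\to H_Q(V_0),
\]
where $V_0$ is the path component of $p$. It restricts to the Hurewicz map on $\pi_Q(V,p)$.

Now let $V$ be as in the statement and put $X=L(V)$. This is a finite dimensional metric compactum and a finite union of Peano continua. It is connected because the category has a terminal object. So it is a Peano continuum. By (H2) the inverse of $\phi\Theta$ is continuous. It remains to show that $\phi\Theta[f_n]\to\phi\Theta[f_\infty]$ for a convergent family of based maps $f_n:S^Q\to X$.

Subdivide $B=L(\text{point})$ to a simplicial complex, and let $\pi:X\to B$ be the projection. For each simplex $\tau$ of $B$, the closure of the preimage of its interior is a product $\tau\times V^{a(\tau)}$. Triangulate $S^Q$ so that $\pi f_\infty$ sends each closed vertex star into an open vertex star. The resulting simplicial approximation $u$ to $\pi f_\infty$ is also a simplicial approximation to $\pi f_n$ for large $n$.

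Slide $\pi f_n(v)$ linearly to $u(v)$, keeping the coordinate in $V^{a(\tau)}$ fixed. These slides agree on overlaps of the finitely many closed products, so they are continuous jointly in $n\leq\infty$, $v$ and time. Thus we may assume $\pi f_n=u$ for all $n$.

Let $V^*$ be the space of continuous maps $\overline\N\to V$, with evaluations $\mathrm{ev}_n$. The $f_n$ now combine to a based function $F:S^Q\to L(V^*)$ with $f_n=L(\mathrm{ev}_n)F$. It is continuous on each of the closed sets $\bigcap_nf_n^{-1}(\tau\times V^{a(\tau)})$, and these cover $S^Q$.

Write $\Theta[F]=g_*z$, where $g:K\to V^*$ is a map of a finite complex. By naturality $\Theta[f_n]=(\mathrm{ev}_ng)_*z$. The maps $\mathrm{ev}_ng$ form a convergent family, so (H1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (1), and (1) implies (2) by Lemma \ref{nec}. Assume (2). For $Q=1$ use Lemma \ref{one}. For $Q\geq2$, Lemmas \ref{carry} and \ref{susp} show that the Peano continuum $\Sigma^{Q-2}Z$ carries $G$ in degree $Q$, and Lemma \ref{sym} applies.
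\end{proof}

\section{Multiplication and separation}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Topological groups are regular. So by Theorem \ref{main} it suffices to find admissible topologies of types (a) and (b) on $\Z$.

Put $\nu_{n,k}=(2^n3^k)!$ for $n\geq1$ and $k\geq0$. Let $b_n=\nu_{n,0}$ in case (a) and $b_n=1$ in case (b). Let $F=\N^2\cup\{\infty\}$, where the points of $\N^2$ are isolated and the sets $\{\infty\}\cup\{(n,k):n\geq j\}$ form a base at $\infty$. On the Polish space $P_0=\Z\sqcup F\sqcup(\N\times\overline\N)$ define
\[
q_0(j)=j,\quad q_0(n,k)=b_n+\nu_{n,k},\quad q_0(\infty)=0,\quad q_0(n,\infty)=b_n,
\]
using the second formula on both copies of $\N^2$. Let $P$ be the disjoint union of one copy of $P_0^j$ for each $j\geq1$ and each choice of $j$ signs. Let $q:P\to\Z$ be the signed sum of the values of $q_0$, and give $\Z$ the quotient topology. Then $(x,y)\mapsto q(x)-q(y)$ is continuous.

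We claim that points are closed and that $\{b_n:n\geq1\}$ is closed. Take a convergent sequence in $P$ whose values lie in one of these sets. We may assume that each coordinate is either constant or \emph{moving}, meaning that it runs through distinct pairs $(n,k)\in\N^2$. We may also assume that two moving coordinates have the same pair always or never. The value of $q_0$ at the limit of a moving coordinate is determined by its pairs: it is $0$ if $n\to\infty$, and $b_n$ if $n$ is eventually constant.

In an integer relation $c+\sum c_{n,k}\nu_{n,k}=0$ with $|c|+\sum|c_{n,k}|\leq C$, we have $c_{n,k}=0$ whenever $2^n3^k>C$. To see this, compare the largest factorial present with the other terms. Hence the moving coordinates eventually cancel in pairs with equal $(n,k)$, and so do the values at their limits. The value of $q$ along the sequence is therefore eventually its value at the limit. This proves the claim, and the topology is admissible by Lemma \ref{lift}.

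Every neighborhood of $0$ contains $b_n+\nu_{n,k}$ for all large $n$ and all $k\geq1$. So its closure contains $b_n$ for all large $n$. In case (b), $0$ and $1$ cannot be separated. In case (a), $0$ cannot be separated from the closed set $\{b_n\}$. The topology in case (a) is Hausdorff because $q$ is continuous for the $2$-adic topology on $\Z$.
\end{proof}

The next proof straightens level sets of a null homotopy to chords, a device used by Cannon, Conner and Zastrow \cite{CCZ}.

\begin{proof}[Proof of Theorem \ref{peano}]
Let $G$ be the group of case (b), let $Y=X_0$, and attach arcs to obtain the Peano continuum $Z$ as before. Since $H_2(Z,Y)=0$, the continuous homomorphism $G\to\pi_1(Z,p)$ is injective. So $\pi_1(Z,p)$ is not Hausdorff. To prove that it is $T_1$, we show that a uniform limit of null homotopic loops in $Z$ is null homotopic. For free loops in $Y$ this holds by Lemma \ref{X0}, since $G$ is abelian and $T_1$.

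A \emph{lamination} for $\alpha:S^1\to Z$ is a closed family $\Lambda$ of noncrossing chords of the disk $D$, including all points of $S^1$, such that $\alpha$ agrees at the two ends of each chord. Then $\alpha$ extends continuously over the union $|\Lambda|$, constantly on chords. The components of $D\setminus|\Lambda|$ are convex and are called \emph{gaps}. Call $\Lambda$ \emph{fillable} if the boundary of each gap is sent to a constant loop or to a null homotopic loop in $Y$.

\emph{If $\alpha$ has a fillable lamination, it is null homotopic.} Any sequence of distinct gaps has a subsequence converging to a possibly degenerate chord $[s,t]$. The images of their boundaries are connected and accumulate only at $\alpha(s)$ and $\alpha(t)$, so their diameters tend to zero. By (L) the gaps can be filled by disks whose images form a null family. This extends $\alpha$ continuously over $D$.

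\emph{Conversely, if $\alpha$ extends to $f:D\to Z$, it has a fillable lamination.} Use the notation in the proof of Lemma \ref{factor}. No cuts are needed since $H^1(D)=0$. For each $a\in A$ take the chords spanning the complementary intervals of $m^{-1}(a)\cap S^1$. They do not cross, since the fibers of $m$ are disjoint continua. Add the points of $S^1$ and let $\Lambda$ be the closure. This is a lamination for $m|S^1$, and hence for $\alpha$.

Let $s,t\in S^1$ lie on the boundary of one gap. No point $a$ separates $m(s)$ from $m(t)$. For otherwise both arcs from $s$ to $t$ would meet $m^{-1}(a)$, and a chord of $\Lambda$ would separate $s$ from $t$. So the boundary of the gap gives a loop in $A$ that is constant or lies in one $E_i$. Since $m$ is monotone, this loop is a uniform limit of images of loops in $D$. It is therefore null homotopic in the ANR $W$. Composing the null homotopy with $lp_i$ gives one in $Y$.

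Now let $\alpha_n\to\alpha$, where $\alpha_n$ has a fillable lamination $\Lambda_n$. We may assume that $\Lambda_n$ converges in the Hausdorff metric, and the limit $\Lambda$ is a lamination for $\alpha$. Fix a point $v$ in a gap of $\Lambda$. The gaps of $\Lambda_n$ containing $v$ converge to that gap, because its compact subsets eventually miss $|\Lambda_n|$ and its bounding chords are limits of chords of $\Lambda_n$. Parametrizing their boundaries radially from $v$ gives a convergent family of loops. The limit loop is therefore constant or null homotopic in $Y$. So $\Lambda$ is fillable, and $\alpha$ is null homotopic.
\end{proof}

\subsection{When multiplication is continuous}

For Hausdorff groups, Theorem \ref{sharp}(a) follows from Ellis's theorem \cite{El}. In general we use a Steinhaus type argument with a stationary measure.

\begin{lemma}\label{haar}
In the setting of Lemma \ref{lift}, every sequentially compact subgroup $H$ equals $q(K)q(K)^{-1}$ for some compact $K\subset P$.
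\end{lemma}

\begin{proof}
Since $H$ is closed, we may replace $P$ by $q^{-1}(H)$. Every sequence in $H$ has a subsequence with a convergent lift. Let $\beta H$ be the compact space of ultrafilters on the set $H$, and consider the closed set
\[
\Gamma=\{(u,x)\in\beta H\times P: q(V)\in u\text{ for every neighborhood }V\text{ of }x\}.
\]
It projects onto $\beta H$. Otherwise there are an ultrafilter $u$ and an open cover $V_1,V_2,\dots$ of $P$ with every $q(V_i)\notin u$. Points $h_n\notin q(V_1)\cup\dots\cup q(V_n)$ would then have no subsequence with a convergent lift.

If $(u,x)$ and $(gu,y)$ lie in $\Gamma$, there are $h_n\to q(x)$ with $gh_n\to q(y)$, so $q(y)=gq(x)$. Hence $\lambda(u)=q(x)$ defines an equivariant function $\lambda:\beta H\to H$.

Choose a countable dense subgroup $D\subset H$ and positive weights $c_d$, $d\in D$, with sum $1$. The Markov--Kakutani theorem gives a Radon probability measure $\mu$ on $\beta H$ with $\mu=\sum c_d\,d_*\mu$. For closed $F\subset H$, the set $\lambda^{-1}(F)$ is the projection of a closed set along a Polish factor, so it is measurable. Apply Choquet's capacitability theorem \cite[30.13]{Ke} to the capacity on $P$ that sends $S$ to the outer measure of the projection of $\Gamma\cap(\beta H\times S)$. It gives a compact $K\subset P$ such that $F=q(K)$ satisfies $\mu(\lambda^{-1}F)>1/2$.

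Put $\psi(g)=\mu(\lambda^{-1}(gF))$. Then $\psi(g)=\sum c_d\psi(d^{-1}g)$. If $g_n\to g$, then $\limsup g_nF\subset gF$ because $F$ is closed. So $\limsup\psi(g_n)\leq\psi(g)$ by Fatou's lemma. Therefore $\psi$ attains its maximum on a nonempty closed $D$-invariant set, which must be $H$. Thus $\psi(g)=\psi(e)>1/2$ for all $g$, and every $gF$ meets $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $G=\pi_Q(X,p)/\overline e$, with quotient map $q:M_Q(X,p)\to G$. Call a subset of $G$ \emph{bounded} if it lies in the image of a compact set. Finite products and inverses of bounded sets are bounded.

It suffices to show that each point of $M_Q(X,p)$ has a neighborhood with bounded image. Countably many such neighborhoods then cover, so $G$ is the direct limit of sets $G_n=q(K_n)$ with $K_1\subset K_2\subset\cdots$ compact. By Lemma \ref{lift}, $G_n$ is the quotient of $K_n$ by a closed equivalence relation, so it is compact and metrizable. Consequently $G\times G$ is the direct limit of the $G_n\times G_n$, and on these multiplication is continuous by (A1).

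In case (a), $G$ itself is bounded by Lemmas \ref{lift} and \ref{haar}.

In case (b), $G$ is a countable union of sequentially compact sets, and these are closed. Fix $x\in X$, and move the base point to $x$ along a path. By Baire's theorem, some nonempty open set of loops at $x$ has image in a sequentially compact set $S$. This open set contains a loop $\alpha$ that is constant on an initial interval. We may insert there any loop in a sufficiently small path connected open neighborhood $U_x$ of $x$. So the image of $\pi_1(U_x,x)$ lies in $Sq(\alpha)^{-1}$. Its closure is a sequentially compact subgroup, and is bounded by Lemma \ref{haar}.

Now subdivide an arbitrary loop $\alpha$ so that $\alpha[t_{i-1},t_i]\subset U_{x_i}$ for suitable points $x_i$. Every nearby loop $\alpha'$ satisfies the same conditions, and $\alpha'(t_i)$ lies in the path component of $\alpha(t_i)$ in $U_{x_i}\cap U_{x_{i+1}}$. Hence $q(\alpha')q(\alpha)^{-1}$ lies in a product of fixed conjugates of the images of the groups $\pi_1(U_{x_i},x_i)$. This product is bounded.
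\end{proof}

\end{document}
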